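\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\DeclareMathOperator{\trunk}{trunk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A sharp stretching law for Gordian split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coward and Hass placed a ring around the waist of a thick composite knot, and proved that it cannot be removed while its length stays below $4\pi+6$. We determine asymptotically how long the ring has to become. If the two summands are the $(p,q)$ torus knot and its mirror image, with $p<q$, the answer is $\sqrt{16\sqrt3\,\pi p}+O(\log p)$. No bound is placed on the length of the knot. In particular there are two-component split links that stay Gordian when their components are allowed to stretch by any prescribed factor.
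\end{abstract}

\maketitle

\section{Introduction}

A link tied in rope has fewer motions than a link of classical knot theory, because rope occupies space and does not stretch. Coward and Hass \cite{CH} proved that this changes the theory. They found a \emph{Gordian split link}, a topologically split link whose two components cannot be moved to opposite sides of a plane while keeping their lengths and thickness. One of its components is a ring of length $4\pi+4$, and they showed that splitting the link requires a ring of length at least $4\pi+6$.

This leaves open how much length is really required, and whether the obstruction would survive in a rope with some give. In this paper we show that no fixed amount of elasticity removes it, and we find the required length, with its sharp constant, for the links built from torus knots.

\begin{theorem}\label{main}
For every $M\ge1$ there is a two-component thick split link that cannot be split by a thick isotopy, even if one component may stretch by a factor of $M$ and the other may stretch without bound.
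\end{theorem}

After a dilation, it follows that for every $\varepsilon>0$ some split link stays Gordian when its ropes are made thinner by a factor of $\varepsilon$.

Several other Gordian links have been found since \cite{CH}. Kusner and Kusner \cite{KK} gave two isotopic links that are physically distinct even when only the total length is fixed, and Bauermeister \cite{B} gave a four-component Gordian split link in that setting. Ayala and Hass \cite{AH} constructed Gordian unlinks. These proofs use components that fit tightly around a few strands, and they say nothing once those components are loosened substantially. For diagrams there is an unbounded obstruction: Lunel, de Mesmay and Spreer \cite{LMS} used torus knots to build split link diagrams that need arbitrarily many extra crossings.

We turn to the definitions. A $C^1$ link is \emph{thick} if its open normal disks of radius one are pairwise disjoint. A \emph{thick isotopy} is a $C^1$-continuous path of thick links, with no condition on lengths. It \emph{splits} two components if it ends with a plane separating them. We use the following form of the standard description of thickness \cite{LSDR,CKS2}.
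\begin{itemize}
\item[(T)] A link is thick if and only if it is $C^{1,1}$ with curvature at most $1$, and any two of its points at distance less than $2$ are joined by an arc of the link of length less than $\pi$.
\end{itemize}

Let $A=(1,0,0)$ and $B=(-1,0,0)$. Let $L_1$ be the boundary of the radius $2$ neighborhood of the segment $AB$ in the plane $z=0$. Take an arc $\alpha$ in $z\ge0$ from $A$ to $B$ that meets this plane only at its ends, and perpendicularly there. Let $L_2$ be the union of $\alpha$ and its mirror image in the plane. If $L=L_1\sqcup L_2$ is thick and $\alpha\cup AB$ has the non-trivial knot type $K$, we call $L$ a \emph{Coward--Hass link of type $K$}. It is topologically split, since in $S^3$ the ring $L_1$ bounds the part of the plane outside it. Define
\[
\lambda(L)=\inf\{\ell:\ \text{some thick isotopy splits $L$ and keeps the length of $L_1$ at most $\ell$}\}.
\]

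We compare $\lambda(L)$ with two invariants of Ozawa \cite{O1,O2}. The \emph{trunk} of $K$ is the least $w$ such that some representative in Morse position meets each horizontal plane in at most $w$ points. The \emph{representativity} $r(K)$ is the greatest $r$ such that $K$ lies on a closed connected surface $F\subset S^3$ of positive genus, and meets the boundary of every compressing disk for $F$ in at least $r$ points. Throughout the paper
\[
\kappa=8\sqrt3\,\pi ,
\]
and $C$ denotes a universal constant whose value may change from line to line.

\begin{theorem}\label{specific}
Every Coward--Hass link $L$ of type $K$ satisfies
\[
\sqrt{2\kappa\, r(K)}-C\log\big(2r(K)\big)\ \le\ \lambda(L)\ \le\ \sqrt{\kappa\,\trunk(K)}+C .
\]
\end{theorem}

Let $K$ be the $(p,q)$ torus knot, with $2\le p<q$. The standard torus shows that $r(K)\ge p$, and the presentation as a closed $p$-braid shows that $\trunk(K)\le2p$. So the two bounds have the same leading term.

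\begin{corollary}\label{torus}
If $L$ is a Coward--Hass link whose type is the $(p,q)$ torus knot, $2\le p<q$, then
\[
\lambda(L)=\sqrt{16\sqrt3\,\pi p}+O(\log p),
\]
uniformly in $q$ and in the choice of $L$.
\end{corollary}

The leading term is about $9.33\sqrt p$, while $L_1$ starts with length $4\pi+4$. Taking $p$ large gives Theorem~\ref{main}. With many rings, the amount of rope that has to be supplied also becomes an unbounded multiple of the length of the whole link.

\begin{corollary}\label{total}
There are thick, completely split links of arbitrarily large total length $\Lambda$ with the following property. If a thick isotopy splits every pair of components, and the $i$th component never has length more than $\ell_i$, then $\sum_i\ell_i\ge\Lambda^{4/3}/C$.
\end{corollary}

These results have limits. When $2r(K)$ is much smaller than $\trunk(K)$, we do not know the size of $\lambda(L)$. Corollary~\ref{total} concerns ropes that cannot pass length to one another, as in \cite{CH}. Our method also needs $L_2$ to be knotted, and it does not settle whether a Gordian unknot exists.

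The plan of following a spanning disk of the ring through the isotopy is that of \cite{CH}, and the use of disk packings to bound the length of a ring goes back to Cantarella, Kusner and Sullivan \cite{CKS2}. In Section~\ref{iso} we span a ring of length $\ell$ by a disk that is crossed by at most about $\ell^2/\kappa$ strands. In Section~\ref{sweep} we show that a family of singular spheres sweeping across $K$ is at some time crossed by about $2r(K)$ strands. Section~\ref{cyl} fits a thick copy of $K$ into a narrow cylinder, and Section~\ref{proof} completes the proofs.

\section{An Isoperimetric Inequality for Strands}\label{iso}

A thick curve can meet a surface in many nearby points, so we count intersections with cancellation. Let $c\subset S^3$ be a smooth oriented knot and let $T$ be the interior of a closed tubular neighborhood of $c$. Let $g:\Sigma\to S^3$ be a continuous map of a compact oriented surface, with $g(\partial\Sigma)\cap T=\emptyset$. As in \cite{CH}, the points of $g^{-1}(c)$ are called \emph{dots}.

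Write $T=S^1\times\Delta$, with $\Delta$ the open unit disk. On each component $P$ of $g^{-1}(T)$ the $\Delta$-coordinate of $g$ is a proper map. Its degree $d(P)$ is the algebraic intersection number of $g|_P$ with $c$. Only finitely many components contain dots, and the others have degree zero. The \emph{weight} of $g$ is
\[
n(g)=\sum_P|d(P)| .
\]

Now let $v_0,\dots,v_N=v_0$ be the vertices of a closed polygon in $\RR^3$, where $N\ge4$ is a power of two. Its \emph{dyadic disk} is the piecewise affine map of a disk formed by the $N-2$ triangles
\[
(v_{2ih},\,v_{(2i+1)h},\,v_{(2i+2)h}),\qquad h=1,2,4,\dots,N/4,\quad 0\le i<N/(2h).
\]
This disk spans the polygon and depends continuously on the vertices. It need not be embedded.

\begin{proposition}\label{count}
Let $c\subset\RR^3$ be a smooth knot whose closed normal disks of radius one form a tubular neighborhood, with interior $T$. Let $g$ be the dyadic disk of a closed $N$-gon that has length at most $\ell$ and is disjoint from $T$. Then
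\[
n(g)\le \frac{\ell^2}{\kappa}+C(\ell\log N+N).
\]
\end{proposition}

We measure degrees with a $2$-form. For $x\in T$ let $s(x)$ be the nearest point of $c$, let $\tau$ be the unit tangent there, and put $\omega_x(u,v)=\langle\tau,u\times v\rangle$. The integral of $\omega$ over a piece of surface is at most its area in absolute value. A parallel orthonormal frame of the normal bundle over an arc of $c$ gives coordinates $(s,y)$ on the tube over that arc, with $y\in\Delta$. The curves $y=\text{constant}$ point in the direction $\tau$, and so $\omega=dy_1\wedge dy_2$.

If we use a global orthonormal frame instead, then $\omega$ differs from $dy_1\wedge dy_2$ by the differential of a form $(1-|y|^2)b(s)\,ds$, which vanishes at $\partial T$. Stokes' theorem therefore gives
\begin{equation}\label{flux}
\int_Pg^*\omega=\pi\, d(P)
\end{equation}
for a piecewise affine $g$.

\begin{lemma}\label{triangle}
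Let $\Theta\subset\RR^3$ be a flat triangle with area $a$ and perimeter $e$. Summing over the components $Q$ of $\Theta\cap T$, we have
\[
\frac1\pi\sum_Q\Big|\int_Q\omega\Big|\le\frac{a}{2\sqrt3}+C(e+1).
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $\Pi$ be the plane of $\Theta$. Divide $c$ into closed arcs with lengths between $1$ and $2$, and let $E$ be the union of those that come within distance $1$ of $\partial\Theta$. The tubes over these arcs have disjoint interiors, have volume at least $\pi$ each, and lie within distance $4$ of $\partial\Theta$. Hence $E$ consists of at most $C(e+1)$ arcs. Also $\Theta\cap s^{-1}(E)$ has area at most $4e$, so it contributes at most $4e$ to the integrals.

It is now enough to prove the bound for the components $Q$ of $\Theta\cap T'$, where $T'=T-s^{-1}(E)$. The set $T'$ misses $\partial\Theta$, so each $Q$ is a component of $\Pi\cap T'$. A normal disk meets $\Pi$ in a convex set. Therefore $Q$ consists of all points of $\Pi\cap T$ over the connected set $s(Q)$, and the sets $s(Q)$ are pairwise disjoint.

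We claim that $|\int_Q\omega|\le\pi$. Use the coordinates $(s,y)$ over $s(Q)$, regarding this set as a half-open interval if it is all of $c$. For almost every $y$, the corresponding coordinate curve is transverse to $\Pi$. By the area formula, $\int_Q\omega$ is the integral over $y\in\Delta$ of the signed number of times this curve crosses $\Pi$ over $s(Q)$. Successive crossings of a plane have opposite signs, so this number is $0$ or $\pm1$. The claim follows.

At most $C(e+1)$ of the sets $s(Q)$ have closure meeting $E$, and the claim bounds their contribution. Every other $Q$ is a whole component of $\Pi\cap T$. By \eqref{flux} and the claim, its integral is $0$ or $\pm\pi$. If the integral is not zero then $Q$ contains a point of $c$, and hence the open unit disk in $\Pi$ about that point. These disks are disjoint and lie in $\Theta$. A theorem of Fejes T\'oth \cite{FT} says that a convex polygon with at most six sides that contains $m$ non-overlapping unit disks has area at least $2\sqrt3\,m$. So there are at most $a/(2\sqrt3)$ of them.
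\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
The triangles of the dyadic disk are glued in the pattern of a tree. We can therefore lay them out in a plane one after another, all positively oriented, with overlaps allowed. The boundary becomes a closed plane curve of length at most $\ell$, and its signed area is the total area of the triangles. By the isoperimetric inequality this is at most $\ell^2/4\pi$.

For each value of $h$, the perimeters of the corresponding triangles add up to at most $2\ell$. There are fewer than $\log_2N$ values of $h$ and fewer than $N$ triangles. Split each integral \eqref{flux} among the triangles and sum the bounds of Lemma~\ref{triangle}. Since $4\pi\cdot2\sqrt3=\kappa$, this gives the proposition.
\end{proof}

\section{Sweepouts by Singular Spheres}\label{sweep}

A \emph{sweepout} is a continuous family of maps $H_t:S^2\to S^3$, $t\in[0,1]$, such that $H_0$ and $H_1$ are constant and the induced map $S^3\to S^3$ has non-zero degree. The spheres $H_t$ may be singular and may move back and forth.

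\begin{proposition}\label{heavy}
Let $c\subset S^3$ be a smooth knot of type $K$, with tubular neighborhood $T$. Every sweepout has a time $t$ with $n(H_t)\ge2r(K)-2$.
\end{proposition}

This is a singular version of the inequality $\trunk(K)\ge2r(K)$ of Blair and Ozawa \cite{BO}, and its proof ends with their argument using two innermost curves. Related arguments appear in work of Pardon \cite{P} and of Lunel and de Mesmay \cite{LM}.

We first trade weights for numbers of dots. Call a smooth path of maps $S^2\to S^3$ \emph{tame} if its maps are transverse to $c$ except at finitely many times, at each of which one pair of dots is born or dies non-degenerately. Tameness, and a bound on the number of dots in a tame path, persist under small smooth perturbations.

\begin{lemma}\label{clean}
If some sweepout has weight at most $k$ at all times, then some tame sweepout has at most $k+2$ dots at all times.
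\end{lemma}

\begin{proof}
Let $H$ be the given sweepout. Enlarge $T$ slightly and replace $H$ by a very close smooth approximation. At each time, every old component $P$ lies in a new component, and the degree of a new component is the sum of the degrees of the old ones in it. So the weights do not increase. By adding paths of constant maps, we may also assume that $H_t$ is a constant map to a point outside $\overline T$ for $t$ near $0$ and $1$.

Identify $T$ with $S^1\times\CC$ and $c$ with $S^1\times\{0\}$. A \emph{modification} of a smooth map $g:S^2\to S^3$ is obtained by adding to its $\CC$-coordinate a smooth function with compact support in $g^{-1}(T)$. This changes neither the components $P$ nor their degrees. The dots are the zeros of the $\CC$-coordinate. Two transverse zeros of opposite sign in one component can be cancelled by a tame path of modifications, supported in a disk that contains no other zeros. In particular $g$ has a modification that is transverse to $c$ and has exactly $n(g)$ dots.

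We claim that any two transverse modifications of $g$ with at most $k$ dots are joined by a tame path of modifications with at most $k+2$ dots. First cancel zeros until both have exactly $|d(P)|$ zeros in each $P$. Then treat the finitely many components on which they differ one at a time.

Let $f,f':P\to\CC$ be the two coordinates. Precompose $f$ with a compactly supported isotopy of $P$, and adjust it near its zeros, so that $f$ and $f'$ have the same zeros and agree near them. Now $f'/f$ extends to a map $P\to\CC-\{0\}$ that equals $1$ outside a compact set. It defines a class in $H^1_c(P;\ZZ)\cong H_1(P;\ZZ)$. The latter group is generated by simple closed curves that miss the zeros. If we create a pair of zeros of $f$, carry one of them around such a curve, and cancel the pair, then the class changes by that curve, with the sign of our choice. After finitely many such moves the class vanishes. Then $f'=fe^u$ for a compactly supported function $u$, and the path $fe^{\sigma u}$, $\sigma\in[0,1]$, proves the claim.

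For each $t_0$ choose a transverse modification of $H_{t_0}$ with at most $k$ dots. Adding the same function gives such a modification of $H_t$ for all $t$ near $t_0$. So we can divide $[0,1]$ into finitely many intervals, each carrying a smooth family of transverse modifications with at most $k$ dots. On the first and last interval we use $H_t$ itself. At each division point, pause and insert a path given by the claim. The result is tame and has at most $k+2$ dots. It is homotopic to a reparametrization of $H$, linearly in the $\CC$-coordinate, so it is a sweepout.
\end{proof}

We need the Loop Theorem in the following form \cite[Theorem 4.10]{H}. Let $\gamma$ be a loop in general position in the boundary of a $3$-manifold $W$, essential in $\partial W$ and null-homotopic in $W$. Then $\partial W$ has a compressing disk in $W$ whose boundary lies in the union of $\gamma$ and any given neighborhood of its double points.

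\begin{proof}[Proof of Proposition~\ref{heavy}]
By Lemma~\ref{clean}, it suffices to show that a tame sweepout $H$ has at least $2r(K)$ dots at some time. Choose a smooth surface $F\supset c$ that realizes $r(K)$. Perturb $H$ so that $H_0$ and $H_1$ miss $F$, the map $H$ is transverse to $F$, and $t$ is a Morse function with distinct critical values on the closed oriented surface $\Sigma=H^{-1}(F)$. The map $\Sigma\to F$ has the same degree as $H$, which is not zero.

Some component of a regular level of $\Sigma$ must have non-zero class in $H_1(F)$. Suppose not, and cut $\Sigma$ along regular levels into disks, annuli and pairs of pants. The pull-back of any class in $H^1(F)$ vanishes on each piece, so it is Poincar\'e dual to a combination of the cutting curves. These curves are disjoint, so any two such pull-backs have cup product zero. But $F$ has positive genus, so a generator of $H^2(F)$ is a product of two classes in $H^1(F)$. This contradicts the non-zero degree.

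Fix such a level $t$, moving it slightly so that $H_t$ is transverse to $c$. The curves of $H_t^{-1}(F)$ together bound the part of $\Sigma$ below them, so their classes in $H_1(F)$ sum to zero. Hence at least two of them map to essential loops in $F$. Among the curves with this property there are then two distinct innermost ones in $S^2$.

Let $\gamma$ be one of these two. It bounds a disk in whose interior all curves of $H_t^{-1}(F)$ are inessential in $F$. On the subdisks bounded by the outermost of them, replace $H_t$ by null-homotopies in $F$. This shows that $H_t(\gamma)$ is null-homotopic in the closure of one side of $F$. This loop crosses $c$ transversely in $F$, once for each dot on $\gamma$. Put it in general position without changing the number of crossings, with its double points off $c$. The Loop Theorem gives a compressing disk for $F$ whose boundary meets $c$ in at most that many points. So each of the two innermost curves carries at least $r(K)$ dots.
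\end{proof}

\section{Knots in Narrow Cylinders}\label{cyl}

The upper bound rests on the fact that a hexagonal bundle of strands can be braided arbitrarily with only a bounded increase in its radius. A relation between trunk and confinement to a tube in the cubic lattice was found in \cite{I}.

\begin{proposition}\label{narrow}
Every non-trivial knot type $K$ has a Coward--Hass link whose component $L_2$ lies within distance $\sqrt{2\sqrt3\,\trunk(K)/\pi}+C$ of the $z$-axis.
\end{proposition}

\begin{proof}
Put $w=\trunk(K)$ and $\delta=2+1/w$. Take a hexagonal lattice in the plane that has minimal distance $\delta$ and contains $x_\pm=(\pm\delta/2,0)$. Its Voronoi hexagons have area $\sqrt3\,\delta^2/2$. Let $S$ be the set of lattice points whose closed hexagons meet the disk of area $\sqrt3\,\delta^2w/2$ about the origin. Then $S$ has at least $w$ points, contains $x_\pm$, and is connected by lattice edges. It lies within distance $\sqrt{2\sqrt3\,w/\pi}+C$ of the origin.

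Let $xy$ be a lattice edge between points of $S$. To \emph{clear} this edge, move all other points of $S$ radially away from its midpoint, at equal speeds, through a distance $\delta$. No distance between two points decreases. Afterwards every other point is at distance at least $\delta$ from the disk with diameter $xy$. We can then rotate $x$ and $y$ through a half turn about their midpoint and bring the other points back. This realizes the half twist along $xy$.

The half twists along the edges of a planar spanning tree generate the braid group of $S$ \cite{S}. So every braid on $S$ is realized by a motion that keeps the points at least $\delta$ apart and stays within distance $\delta$ of $S$. The same holds for every braid from one subset of $S$ to another, since we can extend it to a braid on $S$ and then forget the added strands.

Put $K$ in a Morse position with at most $w$ points on each level and with distinct critical heights. Remove a neighborhood of its lowest point. After a level-preserving isotopy of the remaining arc, its ends lie over $x_\pm$, each extremum is a standard cup or cap over the segment $x_-x_+$, and at those heights the other strands run vertically over other points of $S$. Between extrema the arc is a braid between subsets of $S$.

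Replace each of these braids by the graph of a motion as above, parametrized smoothly by height. Realize each cup or cap as a vertical semicircle of diameter $\delta$. Keep the edge $x_-x_+$ cleared, and all strands vertical, for a height of $10$ above and below this semicircle. At the bottom, bend the two ends from $x_\pm$ to $A$ and $B$ within the half-spaces $x\ge1$ and $x\le-1$, and finish with vertical segments of length $2$.

If the motions are spread over enough height, then away from the semicircles the curvature is small and the slope $\eta$ relative to the vertical is small. Strands with horizontal separation at least $\delta$ are then at distance at least $\delta/\sqrt{1+\eta^2}\ge2$. The semicircles have radius greater than $1$ and are at distance at least $\delta$ from the other strands. By (T), this arc, its mirror image and $L_1$ form a thick link.
\end{proof}

\begin{lemma}\label{same}
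Suppose two Coward--Hass links have the same type, as knots oriented along $\alpha$ from $A$ to $B$. Then they are joined by a thick isotopy that fixes $L_1$.
\end{lemma}

\begin{proof}
Consider a thick knot formed by an arc $\alpha$ in $z\ge0$ and its mirror image. A point of the plane $z=0$ in its open unit tube has a unique nearest point on the knot. By symmetry this is an end of $\alpha$. So the normal disks at interior points of $\alpha$ lie in $z>0$. We may therefore raise $\alpha$ and lower its mirror image by any amount $h$, inserting vertical segments between them. The normal disks of the three parts lie in separate horizontal slabs, and the distance to $L_1$ remains at least $2$.

Fix $\mu_0\ge1$ and a smooth non-decreasing function $\chi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For $1\le\mu\le\mu_0$, replace the raised copy of $\alpha$ by a raised copy of the dilated arc $\mu\alpha$. Join it to $A$ and $B$ by the curves
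\[
x=\pm\big(1+(\mu-1)\chi(z/h)\big),\qquad y=0,\qquad 0\le z\le h,
\]
and do the same symmetrically below. If $h$ is large compared with $\mu_0$, then the same reasoning shows that this is a thick isotopy in the parameter $\mu$.

The arcs of the two given links are isotopic in the half-space through arcs perpendicular to the plane at $A$ and $B$. This isotopy can be taken to have bounded curvature: mollify the two arcs, then join them by a smooth isotopy. By compactness, the doubles of all the arcs in it become thick after dilation by some $\mu_0$. So we raise and dilate the first arc, perform the dilated isotopy symmetrically, and then undo the dilation and the raising.
\end{proof}

\section{Proof of Theorem~\ref{specific}}\label{proof}

\begin{proof}[Proof of the upper bound]
Let $\rho=\sqrt{2\sqrt3\,\trunk(K)/\pi}+C$ be the radius in Proposition~\ref{narrow}. A half turn about the $z$-axis interchanges $A$ and $B$, so the link of that proposition can be given either orientation. By Lemma~\ref{same} we can move $L$ to it with $L_1$ fixed. Within distance $2$ of the plane $z=0$, the component $L_2$ now consists of two vertical segments. Expand $L_1$ in this plane, through stadium curves to the circle of radius $3$ and then to the circle of radius $\rho+2$. Translate it upward until it is above $L_2$. This thick isotopy splits the link, and the length of $L_1$ never exceeds $2\pi(\rho+2)\le\sqrt{\kappa\,\trunk(K)}+C$.
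\end{proof}

\begin{proof}[Proof of the lower bound]
Let $L_1(t)\sqcup L_2(t)$, $t\in[0,1]$, be a thick isotopy that splits $L$, with $L_1(t)$ always of length at most $\ell$. Note that $\ell\ge4\pi+4$. By adding a translation at the end, we may assume that the convex hull of $L_1(1)$ is far from $L_2(1)$. We will construct a sweepout of small weight for $K$ or its mirror image.

We start by making the ring polygonal and the knot smooth. Let $N$ be the power of two with $\ell\le N<2\ell$. Inscribe in $L_1(t)$ an $N$-gon $\Gamma_t$ whose vertices are equally spaced in arc length and vary continuously. Its edges have length at most $1$, so it stays at distance at least $3/2$ from $L_2(t)$.

Parametrize $L_2(t)$ at constant speed, convolve with a narrow even bump function, and interpolate in $t$ by a fine partition of unity. This gives a smooth family of knots $c_t$, uniformly $C^1$-close to $L_2(t)$ and with curvature at most $1+o(1)$. We take $c_0$ to be the convolution of $L_2$, so that it is still symmetric in the plane $z=0$. By (T) and the curvature bound, points of a thick knot whose distance along the knot is at least $\sigma\le\pi$ are at least $2\sin(\sigma/2)$ apart in space. Hence (T) shows that a dilation by a factor $1+o(1)$ makes every $c_t$ thick, with room to spare.

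Apply this dilation to the polygons too, and keep the same notation. The open unit tube $T_t$ about $c_t$ now satisfies the hypothesis of Proposition~\ref{count}. The polygon $\Gamma_t$ misses $\overline{T_t}$ and has length less than $\ell+1$. After a small perturbation we may assume that the plane polygon $\Gamma_0$ is strictly convex, so that its dyadic disk is embedded. By Proposition~\ref{count}, the dyadic disk of every $\Gamma_t$ has weight at most
\[
k=\frac{\ell^2}{\kappa}+C\ell\log\ell ,
\]
and $k\ge2$.

Write $c=c_0$ and $T=T_0$. Extend the motion of the closed tubes to an ambient isotopy, and pull the dyadic disks back by it. We obtain a continuous family of disks $g_t$ with boundaries outside $T$ and with $n(g_t)\le k$. The last disk $g_1$ misses $T$.

Let $Z\subset S^3$ be the plane $z=0$ together with the point at infinity. As in the proof of Lemma~\ref{same}, symmetry shows that $Z$ meets $T$ in two normal disks. Both lie inside $\Gamma_0$. Close $g_t$ up to a sphere $G_t:S^2\to S^3$ by attaching two pieces: the annulus traced out by the boundaries of $g_u$ for $0\le u\le t$, and the part of $Z$ outside $\Gamma_0$. Both pieces miss $T$, so $n(G_t)\le k$. Giving the annulus width $t$ in the domain makes $G_0$ a homeomorphism onto $Z$.

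The sphere $G_1$ lies in $S^3-T$, which is aspherical \cite{Pa}. So we can continue the family, with weight zero, until it reaches a constant map. The whole family $G$ is then a map of a $3$-ball to $S^3$ that takes the boundary homeomorphically to $Z$. Let $W_+$ and $W_-$ be the two balls bounded by $Z$. The degrees of $G$ over their interiors differ by one, so one of these degrees is non-zero. A knot and its mirror image have the same representativity, so we may suppose that it is the degree over the upper ball $W_+$.

It remains to remove the lower summand. Replace $c\cap W_-$ by an unknotted arc in $W_-$. This gives a knot $c'$ of type $K$, with a tube $T'$ that agrees with $T$ in $W_+$. There is a map $\varphi:S^3\to S^3$ with the following properties:
\begin{enumerate}
\item It is the identity on $W_+$ and takes $W_-$ to itself.
\item It takes $(T,c)$ homeomorphically to $(T',c')$, and $\varphi^{-1}(T')=T$.
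\end{enumerate}
This is the usual pinch of the knot exterior $W_--T$ onto the solid torus $W_--T'$. To construct it, choose the homeomorphism of the tubes so that the null-homologous longitudes of these two manifolds correspond. Then send a collar of a Seifert surface to a collar of a meridian disk of the solid torus, and send the rest into the remaining ball.

By (2), the spheres $\varphi\circ G_t$ have weight at most $k$ with respect to $T'$. They start at $Z$. Identify $W_-$ with a round ball in which $T'$ is a thin cylinder about a diameter. The concentric spheres of this ball run from a point to $Z$, and each has weight $0$ or $2$. Follow them by the spheres $\varphi\circ G_t$. The combined family begins and ends with constant maps. Its degree, computed over the interior of $W_+$, is non-zero by (1). So it is a sweepout, and Proposition~\ref{heavy} gives
\[
2r(K)-2\le\frac{\ell^2}{\kappa}+C\ell\log\ell .
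\]
Put $R=\sqrt{2\kappa\,r(K)}$. Then $R^2-\ell^2\le C\ell\log\ell$. If $\ell<R$, dividing by $R+\ell$ gives $R-\ell\le C\log R$. In either case $\ell\ge R-C\log(2r(K))$.
\end{proof}

{\bf Remark.} The lower bound uses only the length of $L_1$ and its distance from $L_2$. It still holds if the ring may bend sharply and pass through itself.

\begin{proof}[Proof of Corollary~\ref{total}]
Let $p=4j^2$ and let $K$ be the $(p,p+1)$ torus knot. It has a thick representative of length $O(j^3)$. Such short knots were found in \cite{CKS1}, and we recall a construction. Take a $2j\times2j$ array of points with unit spacing, and a simple closed lattice polygon through all of them. Advance every point one edge counterclockwise along the polygon, and then rotate the array rigidly through a full counterclockwise turn. This braid is conjugate to $(\sigma_1\cdots\sigma_{p-1})^{p+1}$. It can be performed in time $j$ with bounded speeds and accelerations, and with the points at least $1/\sqrt2$ apart. Closing it up around an axis at distance $10j$ gives a copy of $K$ with length $O(j^3)$ and thickness bounded below independently of $j$.

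Dilate this knot by a large constant, so that a ball of radius $100$ about a lowest point meets it in one nearly straight arc. Cut it there and lead the two ends downward. This gives a Coward--Hass link $L$ of type $K$ and length $O(j^3)$. Raise $\alpha$ and lower its mirror image by $2j^3$, as in Lemma~\ref{same}. Place a translate of $L_1$ at each even height between $-2j^3$ and $2j^3$. The result is thick and completely split, and its total length satisfies $j^3\le\Lambda\le Cj^3$.

Consider one ring and the knot, and forget the other rings. Sliding this ring to height zero and undoing the raising recovers $L$, without changing the length of the ring. So any thick isotopy that splits this ring from the knot must stretch it to length at least $\lambda(L)$. By Corollary~\ref{torus}, $\lambda(L)\ge j$ for large $j$. There are more than $j^3$ rings, so $\sum_i\ell_i\ge j^4\ge\Lambda^{4/3}/C$.
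\end{proof}

\end{document}
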